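\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\L}{\mathbb L}
\renewcommand{\P}{\mathbb P}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}

\title{On the exponent of an L-equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ and $Y$ be the Calabi--Yau threefolds of the Pfaffian--Grassmannian correspondence. Borisov used them to prove that the class $\L$ of the affine line is a zero divisor in the Grothendieck ring of varieties, and Martin showed that $\L^6([X]-[Y])=0$. We prove that $\L([X]-[Y])=0$, which is optimal. We obtain the same optimal identity for the intersections of two Grassmannians in $\P^9$ and for the threefolds of Kapustka and Rampazzo. We also lower the known exponents for several families of higher dimension.
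\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a field, let $K_0(\Var_F)$ be the Grothendieck ring of $F$-varieties, and let $\L:=[\A^1]$. Following Kuznetsov and Shinder \cite{KS}, two varieties $X$ and $Y$ are called \emph{L-equivalent} if
\begin{equation}\label{leq}
\L^r([X]-[Y])=0
\end{equation}
for some $r\geq 0$. We call the least such $r$ the \emph{exponent} of the pair, and denote it by $r(X,Y)$.

Assume for the moment that $F=\CC$. If $X$ and $Y$ are non-birational smooth projective Calabi--Yau varieties, then $[X]\neq[Y]$ by the theorem of Larsen and Lunts \cite{LL}. A relation (\ref{leq}) between them therefore shows that $\L$ is a zero divisor. The first example came from the Pfaffian--Grassmannian threefolds of \cite{Rod} and \cite{BC}. Borisov \cite{Bor} proved that the difference of their classes is killed by $(\L^2-1)(\L-1)\L^7$, and Martin \cite{Mar} replaced this multiplier by $\L^6$.

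Many other examples have been found since. Relation (\ref{leq}) is known with $r=4$ for intersections of two Grassmannians in $\P^9$ \cite{BCP}, with $r=2$ for the threefolds of Kapustka and Rampazzo \cite{KR1}, and with $r=7$ for double spinor fivefolds \cite{Man}. In each case the power of $\L$ comes from the fibers of an incidence correspondence, and gives only an upper bound. Exponent one is known for threefolds in $G_2$-Grassmannians \cite{IMOU1} and for certain K3 surfaces \cite{HL}, \cite{KS}. This leaves the following question.

\begin{question}(cf. \cite[\S 1]{KS})\label{q1}
What is the least exponent in (\ref{leq})? In particular, what is the exponent of Borisov's pair?
\end{question}

Our first result answers Question \ref{q1} for Borisov's pair, and for its analogue in dimension five. Let $V$ be a vector space of odd dimension $n$, and let $W\subseteq\Lambda^2V^*$ be a linear space of alternating forms. We set
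\begin{align*}
X_W&:=\{U\in\Gr(2,V):\ \omega|_U=0\text{ for all }\omega\in W\},\\
Y_W&:=\{[\omega]\in\P(W):\ \dim\rad\omega\geq 3\}.
\end{align*}

\begin{thm}\label{thmA}
Let $F=\CC$, let $n\in\{7,9\}$, and let $W$ be a general subspace of dimension $n$. Then
\begin{enumerate}[label=(\alph*)]
\item $\L([X_W]-[Y_W])=0$, and
\item $[X_W]\neq[Y_W]$.
\end{enumerate}
In other words, $r(X_W,Y_W)=1$.
\end{thm}

Part (b) is not new for $n=7$; see \cite{Bor}. Part (a) is a case of Proposition \ref{main}, which holds over every field and needs no smoothness or transversality hypothesis. For $\dim W<n$, that proposition gives an exact formula for $[X_W]$, with no multiplier.

Our second result concerns intersections of two translates. Let $V_1$ and $V_2$ be five-dimensional vector spaces, and fix an identification $\Lambda^2V_1\cong\Lambda^2V_2=:\Lambda$. We then have Grassmannians $G_i:=\Gr(2,V_i)\subseteq\P(\Lambda)$ and $G_i^\vee:=\Gr(2,V_i^*)\subseteq\P(\Lambda^*)$.

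\begin{thm}\label{thmB}
\begin{enumerate}[label=(\alph*)]
\item Over any field, the varieties $X:=G_1\cap G_2$ and $Y:=G_1^\vee\cap G_2^\vee$ satisfy $\L([X]-[Y])=0$. If $F=\CC$ and the identification is general, then $r(X,Y)=1$.
\item Let $S_1,S_2\subseteq\P^{15}_{\CC}$ be general translates of the spinor tenfold, and let $S_1^\vee,S_2^\vee$ be their projective duals. Then $\L^2([S_1\cap S_2]-[S_1^\vee\cap S_2^\vee])=0$.
\end{enumerate}
\end{thm}

For our third result, let $E$ be a variety with two projective bundle structures $E\to Z$ and $E\to Z'$. Let $s$ be a section of a line bundle $\mathcal O(1,1)$ of degree one on the fibers of both. Define $X_s\subseteq Z$ and $Y_s\subseteq Z'$ as the loci of fibers on which $s$ vanishes identically.

\begin{thm}\label{thmC}
\begin{enumerate}[label=(\alph*)]
\item Let $E=\Fl(n,n+1;2n+1)$, $n\geq1$, with its projections to the two Grassmannians. Then $\L^{n-1}([X_s]-[Y_s])=0$ for every $s$. If $n=2$, $F=\CC$ and $s$ is general, then $r(X_s,Y_s)=1$.
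\item Assume that $\operatorname{char}F\neq2$. Let $E=\OG(n-1,2n)$, $n\geq3$, be the orthogonal Grassmannian of a split form, with its projections to the two spinor varieties. Then $\L^{n-3}([X_s]-[Y_s])=0$ for every $s$.
\end{enumerate}
\end{thm}

The general bounds for these two families were $n$ and $n-1$, respectively; see \cite{KR2}. The case $n=2$ of (a) is the pair of threefolds of \cite{KR1}. The case $n=4$ of (b) gives the K3 surfaces of degree $12$ of \cite{IMOU2}. For general complex K3 surfaces of this degree, exponent one was obtained by Hassett and Lai \cite{HL} by a different method.

All the proofs follow one plan. We find a second relation $\L^ru(\L)([X]-[Y])=0$, where $r$ is small and $u$ is a polynomial with $u(0)=1$. The factor $u(\L)$ then acts invertibly on classes killed by a power of $\L$, and so may be removed.

We do not settle Question \ref{q1} for all pairs. The bounds of Theorem \ref{thmB}(b), and those of Theorem \ref{thmC} for large $n$, are not claimed to be sharp. We also do not know whether any pair has exponent at least two, that is, whether $\L$ and $\L^2$ have different annihilators.

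Section \ref{prelim} contains the general lemmas that we use. In Section \ref{linear} we compute the classes of linear sections of $\Gr(2,V)$. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{pfA}, \ref{pfB} and \ref{pfC}.

\section{Preliminaries}\label{prelim}
A variety is a reduced separated scheme of finite type over a field, and the class of a non-reduced scheme is that of its reduction. We write $\P(V)$ for the space of lines in $V$. For $m\geq0$ we set
\[\ang{m}:=1+\L+\dots+\L^{m-1}=[\P^{m-1}],\]
so that $\ang0=0$ and
\begin{equation}\label{qadd}
\ang{a+b}=\ang a+\L^a\ang b.
\end{equation}

The first lemma is standard. It allows us to sum an identity over the points of a base, and we will often use it without comment.

\begin{lemma}\label{fiber}
Let $B$ be an $F$-variety, let $Z_1,\dots,Z_t$ be varieties over $B$, and let $f_1,\dots,f_t$ be polynomials with integer coefficients. Assume that $\sum_if_i(\L)[(Z_i)_b]=0$ in $K_0(\Var_{F(b)})$ for every scheme-theoretic point $b\in B$. Then $\sum_if_i(\L)[Z_i]=0$ in $K_0(\Var_F)$.
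\end{lemma}

\begin{proof}
Let $\eta$ be a generic point of $B$. The identity over $F(\eta)$ follows from finitely many isomorphisms and scissor relations. These spread out to an open neighborhood $B'$ of $\eta$, so $\sum_if_i(\L)[Z_i\times_BB']=0$. We conclude by noetherian induction, applied to $B\setminus B'$.
\end{proof}

The second lemma is also well known. It is the counterpart in the Grothendieck ring of the projectivization formula for derived categories \cite{JL}.

\begin{lemma}\label{kernel}
Let $\mathcal E$ and $\mathcal E'$ be vector bundles of ranks $e\geq e'$ on a variety $B$, and let $\beta$ be a bilinear pairing between them, with values in a line bundle. Let $P\subseteq\P(\mathcal E)$ be the variety of lines orthogonal to $\mathcal E'$, and let $P'\subseteq\P(\mathcal E')$ be the variety of lines orthogonal to $\mathcal E$. Then
\[[P]=\ang{e-e'}[B]+\L^{e-e'}[P'].\]
In particular, $[P]=[P']$ if $e=e'$.
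\end{lemma}

\begin{proof}
At a point where $\beta$ has rank $\rho$, the fibers of $P$ and $P'$ have classes $\ang{e-\rho}$ and $\ang{e'-\rho}$. Now apply (\ref{qadd}) and Lemma \ref{fiber}.
\end{proof}

\begin{lemma}\label{cancel}
Let $x\in K_0(\Var_F)$ be killed by a power of $\L$. If $\L^ru(\L)x=0$ for some $u\in\Z[t]$ with $u(0)=1$, then $\L^rx=0$.
\end{lemma}

\begin{proof}
Assume that $\L^Nx=0$. Since $u$ is a unit of $\Z[t]/(t^N)$, we may write $uv+t^Nw=1$ for some $v,w\in\Z[t]$. Evaluate at $\L$ and multiply by $\L^rx$.
\end{proof}

All our lower bounds come from the following consequence of \cite{LL}, which is used in the same way in \cite{Bor}.

\begin{lemma}\label{nonzero}
Let $X$ and $Y$ be smooth connected complex projective varieties with trivial canonical bundles. If $[X]=[Y]$, then $X$ and $Y$ are birational.
\end{lemma}

\begin{proof}
By \cite{LL}, smooth connected complex projective varieties whose classes agree modulo $\L$ are stably birational. Thus $X\times\P^a$ is birational to $Y\times\P^b$ for some $a$ and $b$. Neither $X$ nor $Y$ is uniruled, so they are the bases of the maximal rationally connected fibrations of these products. Hence they are birational.
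\end{proof}

\section{The classes of linear sections of $\Gr(2,V)$}\label{linear}
Let $F$ be any field, let $V$ be an $F$-vector space of odd dimension $n\geq3$, and let $W\subseteq\Lambda^2V^*$ be any subspace of dimension $m$, where $1\leq m\leq n$. The radical of an alternating form on $V$ has odd dimension. For $j\geq1$, let
\[Y_{W,j}:=\{[\omega]\in\P(W):\ \dim\rad\omega\geq2j+1\},\]
so that $Y_{W,1}=Y_W$. We define
\[y_W:=\sum_{j\geq1}\L^{2j-2}[Y_{W,j}],\qquad \gamma:=1+\L^2+\dots+\L^{n-3}.\]
The weights in $y_W$ are those which appear in the work of Borisov and Libgober \cite{BL} on stringy $E$-functions of Pfaffian varieties. We have $(1+\L)\gamma=\ang{n-1}$, and the Schubert decomposition gives $[\Gr(2,V)]=\ang n\gamma$.

In this section we prove the following formulas.

\begin{prop}\label{main}
\begin{enumerate}[label=(\alph*)]
\item If $m<n$, then $[X_W]=\ang{n-m}\gamma+\L^{n-m}y_W$.
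\item If $m=n$, then $\L([X_W]-y_W)=0$.
\end{enumerate}
\end{prop}

We will find two annihilators of the class
\[d:=[X_W]-\ang{n-m}\gamma-\L^{n-m}y_W.\]
The first comes from the incidence correspondence used in \cite{Bor}, \cite{Mar} and \cite{BL}.

\begin{lemma}\label{nondeg}
Let $\omega$ be a non-zero alternating form on $V$ whose radical has dimension $2j+1$, and let $N(\omega):=\{U\in\Gr(2,V):\ \omega|_U\neq0\}$. Then
\[[N(\omega)]=\L^{n-1}\Big(\gamma-\sum_{i=1}^j\L^{2i-2}\Big).\]
\end{lemma}

\begin{proof}
Write $V=R\oplus V'$, where $R$ is the radical and $\dim V'=2q=n-1-2j$. The form $\omega':=\omega|_{V'}$ is symplectic. A plane lies in $N(\omega)$ if and only if it is the graph of a linear map $U'\to R$ with $U'\in N(\omega')$. Thus $N(\omega)$ is a vector bundle of rank $4j+2$ over $N(\omega')$.

Set $h:=1+\L^2+\dots+\L^{2q-2}$. By the Bruhat decomposition, $\Gr(2,V')$ has class $h\ang{2q-1}$, and the Grassmannian of isotropic planes in $V'$ has class $h\ang{2q-2}$. Therefore $[N(\omega')]=\L^{2q-2}h$, and
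\[[N(\omega)]=\L^{4j+2q}h=\L^{n-1}(\L^{2j}+\L^{2j+2}+\dots+\L^{n-3}).\qedhere\]
\end{proof}

\begin{lemma}\label{first}
We have $\L^{m-1}d=0$.
\end{lemma}

\begin{proof}
Consider
\[J:=\{(U,[\omega])\in\Gr(2,V)\times\P(W):\ \omega|_U\neq0\}.\]
The fiber of $J$ over $U$ is empty if $U\in X_W$, and is $\A^{m-1}$ otherwise. The fibers over $\P(W)$ are described by Lemma \ref{nondeg}. Hence
\[\L^{m-1}(\ang n\gamma-[X_W])=[J]=\L^{n-1}(\ang m\gamma-y_W).\]
The conclusion follows from $\ang n=\ang{n-m}+\L^{n-m}\ang m$.
\end{proof}

The second annihilator comes from the correspondence between a form and the lines in its radical.

\begin{lemma}\label{second}
If $m<n$, then $(1+\L)d=0$. If $m=n$, then $\L(1+\L)d=0$.
\end{lemma}

\begin{proof}
For every $\ell\in\P(V)$ we have a pairing
\begin{equation}\label{pairing}
V/\ell\times W\to\ell^*,\qquad(\overline v,\omega)\mapsto\omega(-,v)|_\ell.
\end{equation}
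As $\ell$ varies, this is a pairing between vector bundles of ranks $n-1$ and $m$ on $\P(V)$.

A line $U/\ell\subseteq V/\ell$ is orthogonal to $W$ if and only if $U\in X_W$. The variety $P$ of such lines is therefore the projectivization of the tautological rank two bundle on $X_W$, and
\[[P]=(1+\L)[X_W].\]
The variety of lines in $W$ which are orthogonal to $V/\ell$ is
\[\Gamma:=\{(\ell,[\omega])\in\P(V)\times\P(W):\ \ell\subseteq\rad\omega\}.\]
Its fiber over $[\omega]$ is $\P(\rad\omega)$. Since $\ang{2j+1}=1+\L(1+\L)\sum_{i=1}^j\L^{2i-2}$, we obtain
\[[\Gamma]=\ang m+\L(1+\L)y_W.\]

Assume that $m=n$. Lemma \ref{kernel} gives $[\Gamma]=\ang n+\L[P]$, that is,
\[\L(1+\L)y_W=\L(1+\L)[X_W].\]

Assume now that $m\leq n-1$. Lemma \ref{kernel} gives $[P]=\ang{n-1-m}\ang n+\L^{n-1-m}[\Gamma]$. Using $\ang n=1+\L\ang{n-1}$ and (\ref{qadd}), we find
\begin{align*}
\ang{n-1-m}\ang n+\L^{n-1-m}\ang m&=\ang{n-1}+\L\ang{n-1}\ang{n-1-m}\\
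&=\ang{n-1}\ang{n-m}.
\end{align*}
It follows that $(1+\L)[X_W]=(1+\L)(\ang{n-m}\gamma+\L^{n-m}y_W)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By Lemmas \ref{first} and \ref{second}, we may apply Lemma \ref{cancel} to $d$, with $u=1+t$. We take $r=0$ if $m<n$, and $r=1$ if $m=n$.
\end{proof}

\begin{rmk}
Proposition \ref{main} holds for every $W$ over every field. By Lemma \ref{fiber}, it may therefore be summed over any family of linear sections, including its degenerate members. For $m=n=5$, this applies to the total spaces of dual families of quintic curves of genus one, such as those studied in \cite{SZ}.
\end{rmk}

\section{Proof of Theorem \ref{thmA}}\label{pfA}
We keep the notation of Section \ref{linear}, with $F=\CC$ and $m=n\in\{7,9\}$.

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) The forms whose radical has dimension at least $5$ have codimension $\binom52=10$ in $\P(\Lambda^2V^*)$. Since $W$ is general and $\dim\P(W)\leq8$, the variety $Y_{W,2}$ is empty. Thus $y_W=[Y_W]$, and (a) follows from Proposition \ref{main}(b).

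(b) The varieties $X_W$ and $Y_W$ are smooth and connected of dimension $n-4$, and have trivial canonical bundles. For $X_W$ this follows from Bertini's theorem and adjunction. For $Y_W$ it follows from Bertini's theorem and the Buchsbaum--Eisenbud resolution of the Pfaffian ideal, whose last term is $\mathcal O_{\P^{n-1}}(-n)$. The degrees of $X_W$ and $Y_W$ are $42$ and $14$ if $n=7$, and $429$ and $30$ if $n=9$. By the Lefschetz theorem, the hyperplane class generates $\operatorname{Pic}X_W$.

Suppose that $[X_W]=[Y_W]$. By Lemma \ref{nonzero}, there is a birational map between $X_W$ and $Y_W$. It is an isomorphism in codimension one, because the canonical bundles are trivial. It therefore identifies the Picard groups, their ample generators, and the section rings of these generators, and so it is an isomorphism. Then the degree of $Y_W$ is a multiple of that of $X_W$, which is false.
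\end{proof}

\begin{rmk}
For $n=7$, the variety $\Gamma$ in the proof of Lemma \ref{second} is the graph of a classical Cremona transformation $\P(W)\dashrightarrow\P(V)$. This map is given by the seven cubic Pfaffians, and its base locus is $Y_W$; see \cite{ESB} and \cite{CK}. The proof shows that the base locus of the inverse map is swept out by the lines parametrized by $X_W$. The idea of comparing the base loci of a Cremona transformation and of its inverse in $K_0(\Var_F)$ is due to Hassett and Lai \cite{HL}, and was developed by Lin and Shinder \cite{LS}.
\end{rmk}

\section{Proof of Theorem \ref{thmB}}\label{pfB}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
We regard an element of $\Lambda^*$ as an alternating form on $V_1$, and an element of $\Lambda$ as an alternating form on $V_2^*$. A non-zero form has a radical of dimension $3$ if its class lies in $G_1^\vee$, respectively in $G_2$. Otherwise its radical has dimension $1$. Let $g:=[\Gr(2,5)]$.

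We first recall the relation of \cite{BCP}. Let
\[J:=\{([p],[\omega])\in G_1\times G_2^\vee:\ \omega(p)\neq0\}.\]
Lemma \ref{nondeg}, with $n=5$, describes the fibers of both projections of $J$. We get
\[\L^4((1+\L^2)g-[X])=[J]=\L^4((1+\L^2)g-[Y]),\]
and so $\L^4([X]-[Y])=0$.

Now let $B:=\P(V_1)\times\P(V_2^*)$. To a point $(\ell,\lambda)\in B$ we attach the four-dimensional subspaces
\[\ell\wedge V_1\subseteq\Lambda,\qquad\lambda\wedge V_2^*\subseteq\Lambda^*.\]
They form two vector bundles of rank four on $B$, which are paired by the duality between $\Lambda$ and $\Lambda^*$. Let $P$ and $P'$ be the varieties given by Lemma \ref{kernel}.

The variety $P$ consists of the triples $(\ell,\lambda,[p])$ such that $p\in\ell\wedge V_1$ and $\lambda\subseteq\rad p$. We project it to $\P(\Lambda)$. The first condition means that $[p]\in G_1$ and that $\ell$ lies in the corresponding plane. The lines $\lambda$ which satisfy the second condition form a $\P^2$ if $[p]\in G_2$, and a point otherwise. Therefore
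\[[P]=(1+\L)\big(g+(\L+\L^2)[X]\big).\]
By symmetry,
\[[P']=(1+\L)\big(g+(\L+\L^2)[Y]\big).\]
By Lemma \ref{kernel} we have $[P]=[P']$, hence $\L(1+\L)^2([X]-[Y])=0$. Lemma \ref{cancel} now gives $\L([X]-[Y])=0$.

Over $\CC$, and for a general identification, $X$ and $Y$ are non-birational smooth Calabi--Yau threefolds; this is the main result of \cite{OR} and \cite{BCP}. By Lemma \ref{nonzero}, $[X]\neq[Y]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Write $\P^{15}=\P(\Delta)$. For $i=1,2$, the variety $S_i$ is the variety of pure spinors for an identification of $\Delta$ with a half-spin representation of a ten-dimensional quadratic space $T_i$. The other half-spin representation is $\Delta^*$, and its variety of pure spinors is $S_i^\vee$. Let $Q_i\subseteq\P(T_i)$ be the quadric of isotropic lines. We use two standard facts about spinors in dimension ten; see \cite{Igu} and \cite{Man}.
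\begin{itemize}
\item For $\ell\in Q_i$, the kernel $K_\ell\subseteq\Delta$ of Clifford multiplication by $\ell$ has dimension $8$. Its annihilator $K_\ell^\perp$ is the kernel of Clifford multiplication by $\ell$ on $\Delta^*$.
\item The vectors of $T_i$ which kill a given non-zero half-spinor form an isotropic subspace. This subspace has dimension $5$ if the spinor is pure, and dimension $1$ otherwise.
\end{itemize}

We apply Lemma \ref{kernel} to the pairing between $K_{\ell_1}$ and $K_{\ell_2}^\perp$ over $Q_1\times Q_2$. The fibers of $P$ and $P'$ are $\P(K_{\ell_1}\cap K_{\ell_2})$ and $\P(K_{\ell_1}^\perp\cap K_{\ell_2}^\perp)$. Projecting to $\P(\Delta)$ and $\P(\Delta^*)$, and using $\ang5=1+\L\ang4$, we obtain
\begin{align*}
[P]&=\ang{16}+\L\ang4([S_1]+[S_2])+\L^2\ang4^2[S_1\cap S_2],\\
[P']&=\ang{16}+\L\ang4([S_1^\vee]+[S_2^\vee])+\L^2\ang4^2[S_1^\vee\cap S_2^\vee].
\end{align*}
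Since $[P]=[P']$ and $S_i\cong S_i^\vee$, the class $[S_1\cap S_2]-[S_1^\vee\cap S_2^\vee]$ is killed by $\L^2\ang4^2$. Manivel \cite{Man} proved that, for general translates, this class is killed by a power of $\L$. We conclude by Lemma \ref{cancel}.
\end{proof}

\section{Proof of Theorem \ref{thmC}}\label{pfC}
It will be convenient to work with the complements
\[X_s^\circ:=Z\setminus X_s,\qquad Y_s^\circ:=Z'\setminus Y_s.\]
Assume that the fibers of $E\to Z$ have dimension $b$, and that those of $E\to Z'$ have dimension $a$. The open subset $\{s\neq0\}$ of $E$ maps onto $X_s^\circ$ with fibers $\A^b$, and onto $Y_s^\circ$ with fibers $\A^a$. This gives the known relation \cite{KR2}
\begin{equation}\label{roof}
\L^b[X_s^\circ]=\L^a[Y_s^\circ].
\end{equation}
In both parts of Theorem \ref{thmC} we have $Z\cong Z'$, so that $[X_s]-[Y_s]=[Y_s^\circ]-[X_s^\circ]$.

We will argue by induction, over all fields at once. The next lemma provides the initial cases.

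\begin{lemma}\label{eigen}
Let $V$ have dimension $N\geq3$, and let $E=\Fl(1,N-1;V)$, with its projections to $\P(V)$ and $\P(V^*)$. Then $[X_s]=[Y_s]$ for every $s$.
\end{lemma}

\begin{proof}
The variety $E$ is a divisor of bidegree $(1,1)$ in $\P(V)\times\P(V^*)$. Hence $s(v,\xi)=\xi(Av)$ for some endomorphism $A$ of $V$. Then $X_s$ is the variety of eigenlines of $A$, and $Y_s$ is the variety of eigenlines of its transpose. Apply Lemma \ref{kernel} to the pairing $\xi((A-t)v)$ over $\A^1=\operatorname{Spec}F[t]$. An eigenline has a unique eigenvalue, which is rational over its field of definition. Thus $[X_s]=[P]=[P']=[Y_s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(a)]
We say that $s$ has \emph{type} $(a,b)$ if it is a section of $\mathcal O(1,1)$ on the variety $\Fl(a,a+1;V)$ of flags $U\subseteq U'$, where $\dim V=a+b+1$. Here $Z=\Gr(a,V)$ and $Z'=\Gr(a+1,V)$, and (\ref{roof}) holds.

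For a line $\ell\subseteq V$, let $s_\ell$ be the restriction of $s$ to the flags with $\ell\subseteq U$. It has type $(a-1,b)$. We claim that
\begin{equation}\label{lines}
\begin{aligned}
{}[\{(\ell,U):\ U\in X_{s_\ell}^\circ\}]&=\ang a[X_s^\circ],\\
[\{(\ell,U'):\ U'\in Y_{s_\ell}^\circ\}]&=\L\ang a[Y_s^\circ].
\end{aligned}
\end{equation}
If $\ell\subseteq U$, the restriction does not change the fiber over $U$. So $U\in X_{s_\ell}^\circ$ if and only if $U\in X_s^\circ$, and the first formula follows. If $\ell\subseteq U'$, the restriction replaces the fiber $\P(U'^*)$ by a hyperplane, and every hyperplane arises from exactly one $\ell\in\P(U')$. For $U'\in Y_s$, the section $s$ vanishes on all these hyperplanes. For $U'\in Y_s^\circ$, it vanishes on exactly one. Since $\ang{a+1}-1=\L\ang a$, the second formula follows.

Dually, for a hyperplane $H\subseteq V$, let $s_H$ be the restriction of $s$ to the flags with $U'\subseteq H$. It has type $(a,b-1)$, and
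\begin{equation}\label{hyperplanes}
\begin{aligned}
{}[\{(H,U):\ U\in X_{s_H}^\circ\}]&=\L\ang b[X_s^\circ],\\
[\{(H,U'):\ U'\in Y_{s_H}^\circ\}]&=\ang b[Y_s^\circ].
\end{aligned}
\end{equation}

We now prove by induction on $n$ that $\L^{n-1}([X_s^\circ]-[Y_s^\circ])=0$ for every section of type $(n,n)$. The case $n=1$ is Lemma \ref{eigen} with $N=3$. Assume that the statement holds for $n$.

Let $s$ have type $(n+1,n)$. We apply the inductive hypothesis to the sections $s_\ell$, and sum over $\P(V)$ by Lemma \ref{fiber}. By (\ref{lines}),
\[\L^{n-1}\ang{n+1}([X_s^\circ]-\L[Y_s^\circ])=0.\]
By (\ref{roof}), the class in parentheses is killed by $\L^n$. Lemma \ref{cancel} gives
\begin{equation}\label{half}
\L^{n-1}([X_s^\circ]-\L[Y_s^\circ])=0.
\end{equation}

Now let $s$ have type $(n+1,n+1)$. We apply (\ref{half}) to the sections $s_H$, and sum over $\P(V^*)$. By (\ref{hyperplanes}),
\[\L^n\ang{n+1}([X_s^\circ]-[Y_s^\circ])=0.\]
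By (\ref{roof}) and Lemma \ref{cancel} we may remove the factor $\ang{n+1}$. This completes the induction.

Finally, if $n=2$, $F=\CC$ and $s$ is general, then $X_s$ and $Y_s$ are non-birational smooth Calabi--Yau threefolds by \cite{KR1}. Lemma \ref{nonzero} shows that $[X_s]\neq[Y_s]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}(b)]
Let $V$ be the split quadratic space of dimension $2n$. The varieties $Z$ and $Z'$ are the two families of maximal isotropic subspaces, and the fiber of $E$ over such a subspace $U$ is $\P(U^*)$. For $n=3$ we have $\OG(2,6)\cong\Fl(1,3;4)$, compatibly with the projections, and the statement is Lemma \ref{eigen}.

Let $n\geq4$. For an isotropic line $\ell\subseteq V$, let $s_\ell$ be the restriction of $s$ to the subspaces which contain $\ell$. These form the variety $\OG(n-2,\ell^\perp/\ell)$, and $\ell^\perp/\ell$ is split by Witt cancellation. For $U\supseteq\ell$ in either family, the restriction replaces $\P(U^*)$ by the hyperplane defined by $\ell$. The argument for the second formula of (\ref{lines}) therefore shows that the total spaces of the families $X_{s_\ell}^\circ$ and $Y_{s_\ell}^\circ$ have classes $\L\ang{n-1}[X_s^\circ]$ and $\L\ang{n-1}[Y_s^\circ]$.

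By induction, $\L^{n-4}([X_{s_\ell}^\circ]-[Y_{s_\ell}^\circ])=0$ for every $\ell$. Summing over the quadric of isotropic lines, we obtain
\[\L^{n-3}\ang{n-1}([X_s^\circ]-[Y_s^\circ])=0.\]
The conclusion follows from (\ref{roof}) and Lemma \ref{cancel}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor}
L.~Borisov.
\newblock The class of the affine line is a zero divisor in the Grothendieck ring.
\newblock {\em J. Algebraic Geom.}, 27:203--209, 2018.

\bibitem{BC}
L.~Borisov and A.~C\u{a}ld\u{a}raru.
\newblock The Pfaffian--Grassmannian derived equivalence.
\newblock {\em J. Algebraic Geom.}, 18:201--222, 2009.

\bibitem{BCP}
L.~Borisov, A.~C\u{a}ld\u{a}raru, and A.~Perry.
\newblock Intersections of two Grassmannians in $\P^9$.
\newblock {\em J. Reine Angew. Math.}, 760:133--162, 2020.

\bibitem{BL}
L.~Borisov and A.~Libgober.
\newblock Stringy $E$-functions of Pfaffian--Grassmannian double mirrors.
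\newblock {\em Algebr. Geom.}, 6, 2019.

\bibitem{CK}
B.~Crauder and S.~Katz.
\newblock Cremona transformations and Hartshorne's conjecture.
\newblock {\em Amer. J. Math.}, 113:269--285, 1991.

\bibitem{ESB}
L.~Ein and N.~Shepherd-Barron.
\newblock Some special Cremona transformations.
\newblock {\em Amer. J. Math.}, 111:783--800, 1989.

\bibitem{HL}
B.~Hassett and K.-W. Lai.
\newblock Cremona transformations and derived equivalences of K3 surfaces.
\newblock {\em Compos. Math.}, 154:1508--1533, 2018.

\bibitem{Igu}
J.-I. Igusa.
\newblock A classification of spinors up to dimension twelve.
\newblock {\em Amer. J. Math.}, 92:997--1028, 1970.

\bibitem{IMOU1}
A.~Ito, M.~Miura, S.~Okawa, and K.~Ueda.
\newblock The class of the affine line is a zero divisor in the Grothendieck ring: via $G_2$-Grassmannians.
\newblock {\em J. Algebraic Geom.}, 28:245--250, 2019.

\bibitem{IMOU2}
A.~Ito, M.~Miura, S.~Okawa, and K.~Ueda.
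\newblock Derived equivalence and Grothendieck ring of varieties: the case of K3 surfaces of degree 12 and abelian varieties.
\newblock {\em Selecta Math. (N.S.)}, 26, 2020.

\bibitem{JL}
Q.~Jiang and N.~C. Leung.
\newblock Derived category of projectivization and flops.
\newblock {\em Adv. Math.}, 396, 2022.

\bibitem{KR1}
M.~Kapustka and M.~Rampazzo.
\newblock Torelli problem for Calabi--Yau threefolds with GLSM description.
\newblock {\em Commun. Number Theory Phys.}, 13:725--761, 2019.

\bibitem{KR2}
M.~Kapustka and M.~Rampazzo.
\newblock Mukai duality via roofs of projective bundles.
\newblock {\em Bull. Lond. Math. Soc.}, 54, 2022.

\bibitem{KS}
A.~Kuznetsov and E.~Shinder.
\newblock Grothendieck ring of varieties, D- and L-equivalence, and families of quadrics.
\newblock {\em Selecta Math. (N.S.)}, 24:3475--3500, 2018.

\bibitem{LL}
M.~Larsen and V.~A. Lunts.
\newblock Motivic measures and stable birational geometry.
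\newblock {\em Mosc. Math. J.}, 3:85--95, 2003.

\bibitem{LS}
H.-Y. Lin and E.~Shinder.
\newblock Motivic invariants of birational maps.
\newblock {\em Ann. of Math. (2)}, 199, 2024.

\bibitem{Man}
L.~Manivel.
\newblock Double spinor Calabi--Yau varieties.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 3, 2019.

\bibitem{Mar}
N.~Martin.
\newblock The class of the affine line is a zero divisor in the Grothendieck ring: an improvement.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 354:936--939, 2016.

\bibitem{OR}
J.~C. Ottem and J.~V. Rennemo.
\newblock A counterexample to the birational Torelli problem for Calabi--Yau threefolds.
\newblock {\em J. Lond. Math. Soc. (2)}, 97:427--440, 2018.

\bibitem{Rod}
E.~A. R{\o}dland.
\newblock The Pfaffian Calabi--Yau, its mirror, and their link to the Grassmannian $G(2,7)$.
\newblock {\em Compositio Math.}, 122:135--149, 2000.

\bibitem{SZ}
E.~Shinder and Z.~Zhang.
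\newblock L-equivalence for degree five elliptic curves, elliptic fibrations and K3 surfaces.
\newblock {\em Bull. Lond. Math. Soc.}, 52:395--409, 2020.

\end{thebibliography}
\end{document}
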